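\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{A sharp rigidity threshold for steady Boussinesq flows without islands}
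\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $C^1$ steady solutions of the inviscid two-dimensional Boussinesq equations in the periodic channel that have no contractible closed streamline. We prove that such a solution is a stratified shear flow if $N^2T^2\le 4\pi^2$ on every closed streamline, where $N^2$ is the signed square of the buoyancy frequency and $T$ is the period of the fluid particles. The constant $4\pi^2$ is optimal, the stratification may change sign, and the stagnation set is arbitrary. This extends a theorem of Nualart, Park and Pe\~nafiel-Tom\'as, which requires $N^2\le0$ and a $C^2$ foliation of the channel. The main step holds for every stratification: in the absence of islands, the inclination of a streamline never reaches $180$ degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

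Let $\T=\R/2\pi\Z$ and $M=\T\times(-1,1)$. By a \emph{steady state} we mean a velocity $\bu=(u,v)$ and a density $\rho$, both in $C^1(\overline M)$, which for some pressure $p$ solve the Boussinesq system
\begin{equation}\label{eq:B}
\begin{cases}
\bu\cdot\nabla\bu+\nabla p=-\rho e_2,\\
\bu\cdot\nabla\rho=0,\\
\nabla\cdot\bu=0
\end{cases}
\quad\text{in }M,\qquad v=0\quad\text{on }\partial M.
\end{equation}
The simplest steady states are the \emph{shear equilibria} $\bu=(u(y),0)$, $\rho=\rho(y)$.

When $\rho$ is constant, every other steady state contains a contractible closed streamline, or island \cite{GXX2}. Gravity provides a second way of breaking the symmetry, since a stably stratified fluid carries internal waves. Nualart, Park and Pe\~nafiel-Tom\'as \cite[Theorem 1]{NPP} proved that a steady state is a shear equilibrium under two hypotheses. The flow must be \emph{laminar}, meaning that its stream function is obtained from a function of $y$ by a $C^2$ diffeomorphism of the channel. The density must be nondecreasing from lower to higher streamlines, so that no moving layer is stably stratified. They also showed by an example that the second hypothesis cannot simply be deleted. This leads to the following problem.

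\begin{question}
\emph{How much stable stratification does a non-shear steady state without islands need?}
\end{question}

\subsection{Main results}
We give two answers, each with the best constant. Both rest on a geometric property of streamlines that holds for every density.

\subsubsection{\textbf{Rigidity up to the buoyancy frequency}}

\begin{definition}\label{def:main}
A \emph{closed streamline} is a non-constant periodic orbit $\Gamma\subset M$ of $\bu$. Its period is $T(\Gamma)=\oint_\Gamma|\bu|^{-1}\dd s$. A steady state is \emph{island-free} if none of its closed streamlines is contractible. Each closed streamline then separates the two walls. We denote by $\nu$ its unit normal pointing to the side of the upper wall, and we set
\[
N^2:=-\nu\cdot\nabla\rho .
\]
\end{definition}

The quantity $N^2$ has no prescribed sign. It is positive where the stratification is stable, and for a shear equilibrium it is the usual squared buoyancy frequency $-\rho'(y)$. By Lemma~\ref{lem:phi}, both $\nu$ and $N^2$ extend continuously to
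\[
U:=\{P\in\overline M:\bu(P)\ne0\}.
\]

\begin{maintheorem}\label{thm:main}
Let $(\bu,\rho)$ be a steady state. Assume that
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} \textnormal{(Topology)} it is island-free;
\item\label{A2} \textnormal{(Frequency bound)} $T(\Gamma)^2\max_\Gamma N^2\le4\pi^2$ for every closed streamline $\Gamma$.
\end{enumerate}
Then $(\bu,\rho)$ is a shear equilibrium.

The constant is optimal. For every $\varepsilon>0$ there is a smooth non-shear steady state, with $u>0$ and $\partial_y\rho<0$ in $\overline M$, such that $N^2T^2\le4\pi^2+\varepsilon$ on every streamline.
\end{maintheorem}

\begin{remark}
A laminar flow satisfies \ref{A1}, and the density assumption of \cite[Theorem 1]{NPP} implies $N^2\le0$. Theorem~\ref{thm:main} therefore contains that result and weakens both of its hypotheses. Stable layers may alternate with unstable layers of any strength, and nothing is assumed about the stagnation set. Hypothesis \ref{A1} is necessary for the conclusion. It cannot be omitted, as the stream function $\cos x\cos(\pi y/2)$ with constant density shows.
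\end{remark}

\begin{remark}
The threshold is the one suggested by linear theory. A particle in a steady wave oscillates with frequency at least $2\pi/T$, while a small internal wave has intrinsic frequency at most $N$. Theorem~\ref{thm:main} shows that this obstruction persists at every amplitude.

The theorem also applies to the inhomogeneous Euler equations with gravity. If $(\boldsymbol w,\varrho)$ is a steady $C^1$ solution of that system with $\varrho>0$, then $(\sqrt\varrho\,\boldsymbol w,\varrho)$ solves \eqref{eq:B}; see \cite{Yih}. Condition \ref{A2} keeps its form, with $T$ the period for $\boldsymbol w$ and $N^2=-\nu\cdot\nabla\varrho/\varrho$.
\end{remark}

\subsubsection{\textbf{A spectral criterion}}
The second answer takes the walls into account. Let $\Lambda:=1+\pi^2/4$ be the second Dirichlet eigenvalue of $-\Delta$ in $M$, and define
\[
\cQ(w):=\int_U\big(|\bu|^2|\nabla w|^2-N^2w^2\big)\dd x\dd y .
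\]

\begin{maintheorem}\label{thm:index}
Let $(\bu,\rho)$ be an island-free steady state that is not a shear equilibrium. Then $\cQ$ is negative definite on a two-dimensional space of Lipschitz functions that vanish on $\partial M$ and near $\{\bu=0\}$. In particular,
\begin{equation}\label{eq:Lambda}
\sup_UN^2>\Lambda\inf_M|\bu|^2 .
\end{equation}
\end{maintheorem}

For a non-stagnant shear equilibrium, $\cQ$ is the form whose coercivity yields local rigidity in \cite[Theorem 5]{NPP}. Theorem~\ref{thm:index} requires no proximity to a shear. The next example, of the same type as \cite[Example 1.2]{NPP}, shows that $\Lambda$ is optimal.

\begin{example}
Let $\phi=y+A\cos x\cos(\pi y/2)$. Then $\Delta\phi=\Lambda(y-\phi)$, so $\bu=(\partial_y\phi,-\partial_x\phi)$ and $\rho=-\Lambda\phi$ form a steady state (see Section~\ref{sec:reform}). For $0<A\le2/\pi$ we have $u>0$ in $M$, so this state is island-free, and $N^2=\Lambda|\bu|$. Both sides of \eqref{eq:Lambda} tend to $\Lambda$ as $A\to0$. For $A=2/\pi$ there are exactly two stagnation points, $(0,1)$ and $(\pi,-1)$. That flow is not laminar, because the stagnation set of a laminar flow is a union of closed curves.
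\end{example}

\subsubsection{\textbf{Streamlines do not overturn}}

\begin{maintheorem}\label{thm:angle}
Let $(\bu,\rho)$ be an island-free steady state, with no assumption on the stratification. Then $\nu\ne-e_2$ everywhere in $U$. In particular, a closed streamline that is oriented to wind from left to right never has a tangent pointing in the direction $-e_1$.
\end{maintheorem}

We now describe the proofs. Write $\nu=(-\sin\theta,\cos\theta)$. The inclination $\theta$ satisfies the pendulum-type equation
\begin{equation}\label{eq:pendulum}
-\nabla\cdot\big(|\bu|^2\nabla\theta\big)=N^2\sin\theta .
\end{equation}
We test it with $\theta$ and examine one streamline at a time. Stable streamlines are controlled by Wirtinger's inequality in the time variable. Unstable ones contribute with the right sign as long as $\theta\sin\theta\ge0$, and this is what Theorem~\ref{thm:angle} guarantees.

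To prove Theorem~\ref{thm:angle} we construct an infinitesimal deformation that shrinks the backward folds of every streamline. It moves points horizontally and preserves the length of each horizontal section of the region below the streamline. The potential energy is therefore unchanged, whatever the density is. The deformation also preserves inclusions, and this forces the kinetic energy to decrease unless there are no such folds.

\subsection{Related works}
For the Euler equations in a strip, Hamel and Nadirashvili \cite{HN1} proved rigidity when the speed is bounded away from zero. Drivas and Nualart \cite{DN} treated laminar flows in the periodic channel, and Gui, Xie and Xu \cite{GXX2} treated all island-free flows there. Their result is the case of constant density in Theorem~\ref{thm:main}. See \cite{GWXY} for the infinite strip and \cite{CFZ} for finite channels. For the Boussinesq system, Constantin, Drivas and Ginsberg \cite{CDG} proved rigidity of non-stagnant flows under a sign condition on the stratification. The closest result to ours is \cite[Theorem 1]{NPP}, whose proof uses Brock's continuous Steiner symmetrization \cite{Brock} in the vertical direction.

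Several of our tools come from earlier work. The passage to a monotone stream function is taken from \cite{NPP}. Energy estimates for the flow angle were used for the Euler equations in \cite{HN2,GXX1,GXX2}, and we define the angle through chords, as in Hopf's proof of the Umlaufsatz. The pairing in Subsection~\ref{sub:pairs} is the one-dimensional case of the persistence pairing \cite{ELZ}. Corollary~\ref{cor:two} is an instance of the principle of Crandall and Tartar \cite{CT} that preservation of mass and order implies contraction in $L^1$.

\subsection*{Organization of the paper}
Section~\ref{sec:reform} constructs the monotone stream function and the angle. Section~\ref{sec:rigidity} deduces the rigidity statements and Theorem~\ref{thm:angle} from an ordering property of streamlines, which is proved in Section~\ref{sec:order}. Section~\ref{sec:sharp} shows that $4\pi^2$ is optimal.

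\section{The stream function and the angle of an island-free flow}\label{sec:reform}

Write $\bu=(\partial_y\psi,-\partial_x\psi)$, where $\psi\in C^2(\overline M)$ is constant on each wall. The momentum equation is equivalent to
\begin{equation}\label{eq:bern}
\Delta\psi\,\nabla\psi+y\nabla\rho=\nabla B,\qquad B:=p+\tfrac12|\bu|^2+y\rho\in C^1(\overline M).
\end{equation}
Hence $\rho$ and $B$ are constant along streamlines.

A steady state with $v\equiv0$ is a shear equilibrium. Indeed, then $\partial_xu=0$, so $\nabla p=-\rho e_2$, and thus $\partial_x\rho=0$. In Sections~\ref{sec:reform}--\ref{sec:order} we may therefore fix an island-free steady state with $\bu\not\equiv0$. We put $q:=|\bu|$.

\subsection{A monotone stream function}
We use Bates' version of Sard's theorem \cite{Bates}: the critical values of a $C^{1,1}$ function of two variables form a null set.

\begin{lemma}\label{lem:phi}
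There are $m>0$, a function $\phi\in C^{1,1}(\overline M)\cap C^2(U)$ with $0\le\phi\le m$, and an open set $\cR\subset(0,m)$ of full measure, such that:
\begin{enumerate}[label=(\alph*)]
\item $\phi=0$ on the lower wall, $\phi=m$ on the upper wall, and $\nabla\phi=\pm\nabla\psi$ with a sign that is locally constant in $U$;
\item $\nabla\phi=q\nu$ on every closed streamline, and $\nabla\phi=qe_2$ on $\partial M$;
\item for $c\in\cR$, the set $\Gamma_c:=\{\phi=c\}$ is a single closed streamline, with $\phi<c$ below it and $\phi>c$ above it;
\item the curves $\Gamma_c$, $c\in\cR$, cover almost all of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Sard's theorem, almost every level set of $\psi$ is a finite union of closed streamlines. Since $\psi$ is a submersion on $U$, closed streamlines cover almost all of $U$. On each of them choose $\sigma=\pm1$ so that $\sigma\nabla\psi=q\nu$.

Let $P\in U$, and let $J\ni P$ be a short segment transversal to $\bu$. Every streamline passing close to $P$ meets $J$, and it does so at one point only, because $\psi$ is strictly monotone on $J$. Consider two distinct closed streamlines that meet $J$. They are disjoint and non-contractible, so one lies above the other. The part of $J$ between them lies above the lower curve and below the upper one. Thus $J$ crosses both curves upwards in the same direction, and they have the same $\sigma$. It follows that $\sigma$ extends to a locally constant function on $U$. If $P$ is on the lower wall, then $J$ starts below every closed streamline, so $\sigma\nabla\psi(P)=qe_2$. The upper wall is treated in the same way.

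Extend $\sigma\nabla\psi$ by zero outside $U$. This field is Lipschitz, because on any segment either $\sigma$ is constant or $\nabla\psi$ vanishes somewhere. Its derivative is $\sigma D^2\psi$ in $U$ and is zero almost everywhere outside $U$, so its curl vanishes. It is also normal to the walls. Hence it is the gradient of a function $\phi\in C^{1,1}(\overline M)$ equal to $0$ on the lower wall and to a constant $m$ on the upper wall. This gives (a) and (b).

Let $\cR$ be the set of regular values in the range of $\phi$, other than $0$ and $m$. It is open and has full measure in the range. For $c\in\cR$, the level set $\{\phi=c\}$ is a finite union of closed streamlines, and $\phi$ increases upwards across each of them. Between two consecutive ones, $\phi-c$ would change sign without vanishing. So there is exactly one, which gives (c) and $0<c<m$. Consequently the range of $\phi$ is $[0,m]$. Finally, (d) holds because $\phi$ is a submersion on $U$.
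\end{proof}

From now on $\nu:=\nabla\phi/q$ and $N^2:=-\nu\cdot\nabla\rho$ in all of $U$. On $\phi^{-1}(\cR)$, both $\rho$ and $B$ are $C^1$ functions of $\phi$. Denote their derivatives by $-\beta$ and $f$, respectively. Then $f,\beta\in C(\cR)$, and \eqref{eq:bern} gives
\begin{equation}\label{eq:long}
\Delta\phi=f(\phi)+y\beta(\phi),\qquad N^2=\beta(\phi)\,q\qquad\text{in }\phi^{-1}(\cR).
\end{equation}
Conversely, suppose that $\phi\in C^2(\overline M)$ is constant on each wall and solves the first equation in all of $M$, with $f$ and $\beta$ continuous. Then \eqref{eq:bern} shows that $(\partial_y\phi,-\partial_x\phi)$ and $\rho=-\int_0^\phi\beta$ form a steady state.

We extend $\phi$ to the cylinder $\T\times\R$ by repeated odd reflection:
\[
\phi(x,-2-y)=-\phi(x,y),\qquad \phi(x,2-y)=2m-\phi(x,y).
\]
The gradient of the extension is Lipschitz, with a constant that we call $K$. Put $\Omega_c:=\{\phi<c\}$ and $\Omega_c^+:=\{\phi>c\}$. For almost every $c\in\R$, the set $\Omega_c$ is the region below a non-contractible Jordan curve. Taking increasing unions, we see that
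\begin{equation}\label{eq:conn}
\Omega_c\text{ is connected and unbounded for every }c\in\R.
\end{equation}

We keep the same symbols for the lifts of sets and functions to $\R^2$. For $c\in\cR$ we parametrize the lift of $\Gamma_c$ by an orbit $\gamma(t)=(x(t),y(t))$ of
\[
\bv:=(\partial_y\phi,-\partial_x\phi)=\pm\bu .
\]
The region $\Omega_c$ lies on the right of $\gamma$, so $\gamma(t+T)=\gamma(t)+2\pi e_1$ with $T=T(\Gamma_c)$.

\subsection{The angle and its equation}

\begin{lemma}\label{lem:theta}
There is $\theta\in C^1(U)$ with $\bv=q(\cos\theta,\sin\theta)$ that vanishes on $U\cap\partial M$ and at the highest points of every $\Gamma_c$, $c\in\cR$. It satisfies $q|\nabla\theta|\le|\nabla\bu|$ and is a weak solution of \eqref{eq:pendulum} in $U\cap M$.
\end{lemma}

\begin{proof}
We work in $\R^2$. For $c\in\cR$ the set $\Omega_c\times\Omega_c^+$ is simply connected. On it, the vector $Q-P$ has a unique continuous argument $\alpha(P,Q)$ that takes values in $(0,\pi)$ on $\{y<-1\}\times\{y>1\}$. For $c<c'$ the two domains intersect in the connected set $\Omega_c\times\Omega_{c'}^+$, so the two definitions agree there. Thus $\alpha$ is continuous on the union of all these domains, and it is invariant under simultaneous translation by $2\pi e_1$.

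For $P\in U$ and small $s>0$, some $c\in\cR$ lies strictly between $\phi(P-s\nu)$ and $\phi(P+s\nu)$, where $\nu=\nu(P)$. Define
\[
\theta(P):=\alpha(P-s\nu,P+s\nu)-\pi/2 .
\]
This does not depend on $s$. It is a continuous periodic argument of $\bv$, so it belongs to $C^1(U)$.

Let $P$ be a highest point of $\Gamma_c$, at height $y_0$. Then $\nu(P)=e_2$. On the connected set $\Omega_c\times\{y>y_0\}$ all chords point strictly upwards, so $\alpha\in(0,\pi)$ there. Hence $\theta(P)=0$. The sets $\Omega_c\times\{y>1\}$ and $\{y<-1\}\times\Omega_c^+$ give the same conclusion on the walls.

Finally, \eqref{eq:B} yields
\[
q^2\nabla\theta=u\nabla v-v\nabla u=(-\partial_yp-\rho,\ \partial_xp).
\]
The first equality gives the gradient bound, and the second gives $-\nabla\cdot(q^2\nabla\theta)=\partial_x\rho$. Since $\bu\cdot\nabla\rho=0$, we have $\nabla\rho=-N^2\nu$, so $\partial_x\rho=N^2\sin\theta$.
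\end{proof}

\section{Rigidity of island-free steady states}\label{sec:rigidity}

The results of this section follow from the next theorem, whose proof occupies Section~\ref{sec:order}.

\begin{theorem}\label{thm:order}
Let $c\in\cR$, and let $L\subset\R^2$ be a horizontal line transversal to $\Gamma_c$. If $t_1<t_2$ and $\gamma(t_1),\gamma(t_2)\in L$, then $x(t_1)<x(t_2)$.
\end{theorem}

By Sard's theorem in one variable, almost every horizontal line is transversal to a given $\Gamma_c$.

\subsection{Proof of Theorem~\ref{thm:angle}}
We show that
\begin{equation}\label{eq:pi}
|\theta|<\pi\quad\text{in }U.
\end{equation}
Suppose first that $\theta>\pi$ somewhere on a curve $\Gamma_c$, $c\in\cR$. Since $\theta$ vanishes somewhere on $\Gamma_c$, there is a time interval on which $|\theta-\pi|<\pi/2$ and $\theta-\pi$ takes both signs. On this interval $\dot x<0$, while $\dot y$ takes both signs. A whole interval of heights is therefore attained twice, the second time further to the left. This contradicts Theorem~\ref{thm:order}. The case $\theta<-\pi$ is the same. By Lemma~\ref{lem:phi}(d) and continuity, $|\theta|\le\pi$ in $U$.

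Suppose now that $\theta(P)=\pm\pi$. Then $P\in M$. Near $P$, the function $w=\pi\mp\theta\ge0$ is a weak solution of
\[
\nabla\cdot(q^2\nabla w)-N^2\,\frac{\sin w}{w}\,w=0 .
\]
This is a uniformly elliptic linear equation with bounded coefficients. By Harnack's inequality \cite[Theorem 8.20]{GT}, a nonnegative solution that vanishes at $P$ vanishes near $P$. The set $\{|\theta|=\pi\}$ is thus open and closed in $U$. If it were nonempty, it would meet some $\Gamma_c$ and hence contain it, contrary to Lemma~\ref{lem:theta}. This proves \eqref{eq:pi}. \qed

\subsection{An energy identity}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\eta:=\chi(q/\eta)$. Then
\begin{equation}\label{eq:cut}
q|\nabla\chi_\eta|\le C\,\mathbf 1_{\{0<q\le2\eta\}},
\end{equation}
and the right side tends to $0$ in $L^2(M)$ as $\eta\to0$.

\begin{lemma}\label{lem:energy}
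If $F:(-\pi,\pi)\to\R$ is Lipschitz and piecewise $C^1$, with $F(0)=0$, then
\[
\int_Uq^2F'(\theta)|\nabla\theta|^2=\int_UN^2F(\theta)\sin\theta .
\]
\end{lemma}

\begin{proof}
The function $F(\theta)\chi_\eta$ is Lipschitz, has compact support in $U$, and vanishes on $\partial M$. We use it as a test function in \eqref{eq:pendulum} and let $\eta\to0$. The functions $F(\theta)$, $q|\nabla\theta|$ and $N^2$ are bounded. Hence the term containing $\nabla\chi_\eta$ tends to $0$ by \eqref{eq:cut}, and the other two terms converge by dominated convergence.
\end{proof}

\subsection{Proof of the rigidity statement in Theorem~\ref{thm:main}}
For $c\in\cR$, evaluate all functions along $\gamma$ and set
\[
E(c):=\int_0^T\big(\dot\theta^2-N^2\theta\sin\theta\big)\dd t .
\]
We have $|\dot\theta|\le q|\nabla\theta|$, and $\mathrm dx\dd y=\mathrm dt\dd c$ by the coarea formula. Lemma~\ref{lem:energy} with $F(\theta)=\theta$ therefore gives
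\begin{equation}\label{eq:E}
\int_\cR E(c)\dd c\le0 .
\end{equation}
We claim that $E(c)>0$ unless $\theta\equiv0$ on $\Gamma_c$. If $\theta\not\equiv0$ on $\Gamma_c$, then $\theta$ is non-constant there, by Lemma~\ref{lem:theta}.

Suppose that $\beta(c)\le0$. Then $N^2\le0$ on $\Gamma_c$ by \eqref{eq:long}, and $\theta\sin\theta\ge0$ by \eqref{eq:pi}. Hence $E(c)\ge\int_0^T\dot\theta^2\dd t>0$.

Suppose that $\beta(c)>0$. Then $N^2>0$ on $\Gamma_c$, and
\[
\int_0^TN^2\sin\theta\dd t=\beta(c)\int_0^T\dot y\dd t=0 .
\]
Let $\theta_*$ be the mean of $\theta$ with respect to $N^2\dd t$, and let $\bar\theta$ be its mean with respect to $\mathrm dt$. Then
\begin{align*}
\int_0^TN^2\theta\sin\theta\dd t
&=\int_0^TN^2(\theta-\theta_*)(\sin\theta-\sin\theta_*)\dd t
<\int_0^TN^2(\theta-\theta_*)^2\dd t\\
&\le\int_0^TN^2(\theta-\bar\theta)^2\dd t
\le\frac{T^2\max_{\Gamma_c}N^2}{4\pi^2}\int_0^T\dot\theta^2\dd t .
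\end{align*}
The first inequality is strict because $\theta$ is non-constant, and the last one is Wirtinger's inequality. By \ref{A2}, $E(c)>0$.

The claim and \eqref{eq:E} show that $\theta\equiv0$ on almost every $\Gamma_c$, and therefore in $U$. Thus $v\equiv0$, and the steady state is a shear equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:index}}
Since $v\not\equiv0$, there is $c\in\cR$ with $\theta\not\equiv0$ on $\Gamma_c$. As $\int_0^Tq\sin\theta\dd t=0$, \eqref{eq:pi} shows that $\theta$ takes both signs on $\Gamma_c$. So neither of the functions $\theta_\pm=\max(\pm\theta,0)$ has zero gradient almost everywhere.

Let $w_\pm:=2\sin(\theta_\pm/2)$. Apply Lemma~\ref{lem:energy} with $F(\theta)=\pm\min\{k,2\tan(\theta_\pm/2)\}$ and let $k\to\infty$. Monotone convergence on the left and dominated convergence on the right give
\[
\int_Uq^2\sec^2(\theta/2)|\nabla\theta_\pm|^2=\int_UN^2w_\pm^2 .
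\]
Hence
\[
\cQ(w_\pm)=\int_Uq^2\big(\cos^2(\theta/2)-\sec^2(\theta/2)\big)|\nabla\theta_\pm|^2<0 .
\]
By \eqref{eq:cut}, also $\cQ(\chi_\eta w_\pm)<0$ for small $\eta$. Since $w_+w_-=0$, the form $\cQ$ is negative definite on the span of $\chi_\eta w_+$ and $\chi_\eta w_-$.

If \eqref{eq:Lambda} failed, we would have $\cQ(w)\ge(\inf_Mq^2)\int_M(|\nabla w|^2-\Lambda w^2)$ on this span. The Rayleigh quotient would then be smaller than $\Lambda$ on a two-dimensional subspace of $H^1_0(M)$, contrary to the min-max principle. \qed

\section{Horizontal deformation of streamlines}\label{sec:order}

This section proves Theorem~\ref{thm:order}. It does not use the results of Section~\ref{sec:rigidity}. The first two subsections concern plane curves only.

\subsection{Pairing the crossings of a horizontal line}\label{sub:pairs}
We call a Jordan curve $\Gamma\subset\T\times\R$ \emph{admissible} if it is non-contractible and piecewise $C^1$, without cusps. Let $\Omega$ be the open region below it. We orient the lift of $\Gamma$ to run from $x=-\infty$ to $x=+\infty$, so that $\Omega$ is on its right.

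Let $L$ be a horizontal line that avoids the corners of $\Gamma$ and meets $\Gamma$ transversally. We identify its lift with $\R$. List the crossings as $(x_i)_{i\in\Z}$, \emph{in the order in which the lifted curve visits them}. They are distinct, and a fixed shift of the index adds $2\pi$ to $x_i$. In particular $x_i\to\pm\infty$ as $i\to\pm\infty$. Put $\epsilon_i=1$ if the curve crosses upwards at $x_i$, and $\epsilon_i=-1$ otherwise. Thus $\epsilon_i=1$ exactly when $\Omega\cap L$ lies immediately to the right of $x_i$.

\begin{definition}
We call $(i,j)$ a \emph{pair} if $x_j<x_i$ and there are indices $h,k$ such that $h,i,j,k$ is strictly increasing or strictly decreasing, and
\[
x_h<x_j,\qquad x_k>x_i,\qquad x_j\le x_n\le x_i\quad\text{for all $n$ strictly between $h$ and $k$}.
\]
\end{definition}

Let $\mu_i^\pm$ be the infimum of the terms of $x_i,x_{i\pm1},x_{i\pm2},\dots$ that precede the first term larger than $x_i$, or of all the terms if there is no larger one. Define
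\[
r_i:=x_i-\max(\mu_i^+,\mu_i^-)\in[0,\infty).
\]
Equivalently, for $s\ge0$,
\begin{equation}\label{eq:r}
\begin{gathered}
r_i>s\text{ if and only if both branches of the curve issuing from }x_i\\
\text{reach the ray }(-\infty,x_i-s)\text{ without first meeting the ray }(x_i,\infty).
\end{gathered}
\end{equation}
Define $l_i$ in the same way, with left and right exchanged.

\begin{lemma}\label{lem:pair}
An index $i$ is the first entry of a pair if and only if $r_i>0$. An index $j$ is the second entry of a pair if and only if $l_j>0$. Every pair satisfies
\[
r_i=l_j=x_i-x_j,\qquad\epsilon_i=\epsilon_j .
\]
In particular, each entry of a pair determines the other.
\end{lemma}

\begin{proof}
Let $(i,j)$ be a pair. Among $\mu_i^\pm$, the one on the side of $k$ equals $x_j$, and the other is at most $x_h$. Hence $r_i=x_i-x_j$.

Conversely, let $r_i>0$. A finite $\mu_i^\pm$ is a minimum over finitely many terms, and $\mu_i^+\ne\mu_i^-$ because the crossings are distinct. Let $x_j$ be the larger of the two. Let $k$ be the first index on the side of $j$ with $x_k>x_i$, and let $h$ be the first index on the other side with $x_h<x_j$. Then $(i,j)$ is a pair. The statements about $l_j$ follow by symmetry.

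It remains to compare the signs. Travel along the curve from $x_h$ to $x_k$. Reversing the direction of travel, or reflecting in $L$, changes both signs. So we may assume that we cross upwards at $x_i$. The arc from $x_h$ to $x_j$, followed by the segment from $x_j$ back to $x_h$, is a Jordan curve $C$. The ray $(x_i,\infty)$ misses $C$, so it lies in the exterior. The exterior is therefore on our right as we traverse $C$. We traverse the segment leftwards, so the points just below it are interior.

The arc from $x_j$ to $x_k$ meets $C$ only at $x_j$, and it ends on $(x_i,\infty)$. Apart from $x_j$, it thus lies in the exterior. If we arrived at $x_j$ from above, a small lower half-disc centred at $x_j$ would miss $C$ and would be interior. The arc from $x_j$ to $x_k$ would enter this half-disc, which is impossible. Hence we cross upwards at $x_j$ as well.
\end{proof}

Let $g=\tanh$. To the crossing $P=x_i$ we assign the number
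\[
b(P):=\epsilon_i\big(g(r_i)-g(l_i)\big)\in[-1,1].
\]
This is the speed at which $\Omega\cap L$ expands at $P$ when the two points of each pair move towards each other with speed $g(x_i-x_j)$. The construction commutes with translation by $2\pi$, so $b$ is defined on the finite set $\Gamma\cap L$ in the cylinder. All sums below are taken in the cylinder. By Lemma~\ref{lem:pair}, the two contributions of each pair cancel:
\begin{equation}\label{eq:mass}
\sum_{P\in\Gamma\cap L}b(P)=0 .
\end{equation}

\subsection{Comparison of two curves}

\begin{lemma}\label{lem:compare}
Let $\widetilde\Gamma$ and $\Gamma$ be admissible curves, both transversal to $L$, with $\widetilde\Omega\subset\Omega$. If they coincide near a point $P\in L$ that belongs to both, then $\tilde b(P)\le b(P)$.
\end{lemma}

\begin{proof}
The two curves have the same sign $\epsilon$ at $P$. Reflection in a vertical line, followed by reorientation, exchanges $r$ with $l$ and changes the sign of $\epsilon$. It thus preserves $b$, and we may assume $\epsilon=1$. It is enough to prove that $\tilde r\le r$ and $l\le\tilde l$ at $P$. Let $x_0$ be the abscissa of $P$.

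Suppose $\tilde r>s\ge0$. Follow both branches of $\widetilde\Gamma$ from $P$ until they first meet $(-\infty,x_0-s)$. The resulting arc $A$ and the segment $S$ joining its endpoints bound a Jordan domain $D$. By \eqref{eq:r}, the ray $(x_0,\infty)$ misses $\partial D$, so it lies outside $\overline D$. Since $\epsilon=1$, the exterior of $D$ is on the right of $A$, and so is $\widetilde\Omega$. Near any point of $A\setminus S$, the complement of $\overline D$ is therefore contained in $\widetilde\Omega\subset\Omega$.

The curve $\Gamma$ does not meet $\Omega$, so it can leave $\overline D$ only through $S$. Both of its branches from $P$ are unbounded. Hence both reach $S$ before leaving $\overline D$, and in particular before meeting $(x_0,\infty)$. By \eqref{eq:r}, $r>s$. This proves $\tilde r\le r$.

Rotation by $\pi$ about $P$, followed by reorientation, exchanges $r$ with $l$ and preserves $\epsilon$. It exchanges lower and upper regions, so it reverses the inclusion. The inequality just proved then gives $l\le\tilde l$.
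\end{proof}

\begin{corollary}\label{cor:two}
Let $\Gamma,\Gamma'$ be admissible $C^1$ curves, transversal to each other and to $L$, with $\Gamma\cap\Gamma'\cap L=\emptyset$. If $\Omega\cap\Omega'$ is connected, then
\[
\sum_{P\in\Gamma\cap L\cap\Omega'}b(P)+\sum_{P\in\Gamma'\cap L\cap\Omega}b'(P)\ge0 .
\]
\end{corollary}

\begin{proof}
The set $\widetilde\Gamma=\partial(\Omega\cap\Omega')$ is a finite union of disjoint piecewise $C^1$ Jordan curves. Its complement in the cylinder has two components, namely $\Omega\cap\Omega'$ and the union of the two upper regions. Hence $\widetilde\Gamma$ is a single curve. It separates the two ends of the cylinder, so it is admissible. Its crossings with $L$ are exactly the points in the two sums. By Lemma~\ref{lem:compare} the left side is at least $\sum\tilde b$, which vanishes by \eqref{eq:mass}.
\end{proof}

We shall apply the corollary to a streamline and a small translate of another one. The next lemma verifies the connectedness, with no lower bound on the speed.

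\begin{lemma}\label{lem:conn}
If $z\in\R^2$ and $|c-c'|>2K|z|^2$, then $\Omega_c\cap(\Omega_{c'}+z)$ is connected in $\T\times\R$.
\end{lemma}

\begin{proof}
This set is bounded above and contains a lower half-cylinder. If it is disconnected, it has a bounded component $D$. The function
\[
G:=\max\{\phi-c,\ \phi(\cdot-z)-c'\}
\]
is negative in $D$ and vanishes on $\partial D$. Let $Z\subset D$ be the compact set where $G|_{\overline D}$ is minimal.

Suppose that the two entries of the maximum agree at some $P\in Z$. Then $\nabla\phi(P)\cdot\nabla\phi(P-z)\le0$, since otherwise both entries would decrease in the direction $-\nabla\phi(P)$. It follows that
\[
|\nabla\phi(P)|\le|\nabla\phi(P)-\nabla\phi(P-z)|\le K|z| .
\]
Thus $|c-c'|=|\phi(P)-\phi(P-z)|\le\frac32K|z|^2$, contrary to the hypothesis.

So the two entries differ at every point of $Z$. Then $Z$ is the disjoint union of two compact sets, near each of which $G$ coincides with one entry. Let $Z_1$ be a nonempty one, and let $V$ be a small neighbourhood of $Z_1$. The corresponding entry is strictly larger on $\partial V$ than on $Z_1$. Hence some sublevel set of $\phi$ has a bounded component, which contradicts \eqref{eq:conn}.
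\end{proof}

\subsection{The first variation of the kinetic energy}
Let $L_y$ be the horizontal line at height $y$, and define
\[
\cG:=\{(y,c)\in\R\times\cR:\ L_y\text{ is transversal to, or disjoint from, }\Gamma_c\}.
\]
This set is open and has full measure in $\R\times(0,m)$. Near any of its points, the implicit function theorem gives the crossings as $C^1$ functions $x_i=X_i(y,c)$. Their signs and their order on the line are locally constant, and hence so are the pairs.

\begin{proposition}\label{prop:grad}
Let $(y,c)\in\cG$, and let $(i,j)$ be a pair for $\Gamma_c$ and $L_y$. Then $\nabla\phi(P_i)=\nabla\phi(P_j)$, where $P_n=(x_n,y)$.
\end{proposition}

\begin{proof}
For $P=(x,y)$ with $(y,\phi(P))\in\cG$, let $b(P)$ be the number defined above for the curve $\Gamma_{\phi(P)}$ and the line $L_y$. It is continuous on this open set. Put $\zeta:=b\,|\partial_x\phi|$ there, and $\zeta:=0$ elsewhere. The area formula on horizontal lines gives, for bounded Borel functions $H$,
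\begin{equation}\label{eq:area}
\int_M\zeta H=\iint_\cG\ \sum_{P\in\Gamma_c\cap L_y}b(P)H(P)\dd y\dd c .
\end{equation}
It also shows that $\mathfrak n(y,c):=\#(\Gamma_c\cap L_y)$, extended by zero outside $\cG$, belongs to $L^1(\R^2)$. By \eqref{eq:long}, $\Delta\phi$ is constant on $\Gamma_c\cap L_y$. So \eqref{eq:mass} and \eqref{eq:area} imply
\begin{equation}\label{eq:stat}
\int_M\zeta\,\Delta\phi=0,\qquad\int_M\zeta\,(m-\phi)=0 .
\end{equation}
We now show that both second derivatives in $\Delta\phi$ contribute with the same sign.

\medskip\noindent\underline{Step 1. Doubling the level.}
Fix $e\in\{e_1,e_2\}$, and let $z=(z_1,z_2)=\delta e$ with $\delta>0$. For $(y,c)\in\cG$ and $(y-z_2,c')\in\cG$ define
\[
I_\delta(y,c,c'):=\sum_{\substack{P\in\Gamma_c\cap L_y\\ \phi(P-z)<c'}}b(P)\ +\sum_{\substack{P\in(\Gamma_{c'}+z)\cap L_y\\ \phi(P)<c}}b(P-z),
\]
and put $I_\delta=0$ otherwise. This is the expression in Corollary~\ref{cor:two} for the curves $\Gamma_c$ and $\Gamma_{c'}+z$. Let $\hat\phi:=\min\{m,\max\{\phi,0\}\}$. We integrate the first sum in $c'$ and the second in $c$, and then use \eqref{eq:area} and \eqref{eq:stat}. This gives
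\[
\iiint I_\delta=\int_M\zeta\,\big(2m-\hat\phi(\cdot-z)-\hat\phi(\cdot+z)\big)
=\int_M\zeta\,\big(2\phi-\hat\phi(\cdot-z)-\hat\phi(\cdot+z)\big).
\]
The last integrand is $O(\delta^2)$ uniformly. At distance more than $\delta$ from the walls, this holds because $\phi\in C^{1,1}$. Within distance $\delta$, the second difference is $O(\delta)$ and $|\zeta|\le|\partial_x\phi|\le K\delta$. Moreover, $\phi$ is $C^2$ near every point where $\zeta\ne0$. By dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{\delta\to0}\delta^{-2}\iiint I_\delta=-\int_M\zeta\,\partial_e^2\phi .
\end{equation}

\medskip\noindent\underline{Step 2. A local formula.}
Let $(y,c)$ lie in a compact set $\mathcal K\subset\cG$, and let $\delta$ and $|c'-c|$ be small, depending on $\mathcal K$. The crossings of $\Gamma_{c'}+z$ with $L_y$ are then
\[
x_i'=X_i(y-z_2,c')+z_1 .
\]
They are close to the $x_i$, and they have the same signs and the same pairs. Let $b_i,b_i'$ be the values of $b$ for the two curves, and suppose that $s_i:=\sgn(x_i'-x_i)\ne0$ for all $i$.

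Exactly one of $x_i,x_i'$ contributes to $I_\delta$. It is $x_i'$ if $\epsilon_is_i=1$, and $x_i$ if $\epsilon_is_i=-1$. In both cases the contribution is $\frac12(b_i+b_i')+\frac12\epsilon_is_i(b_i'-b_i)$. Summing, and using \eqref{eq:mass} and Lemma~\ref{lem:pair}, we obtain
\begin{equation}\label{eq:local}
I_\delta=\frac12\sum_{\text{pairs }(i,j)}(s_i-s_j)\big(g(x_i'-x_j')-g(x_i-x_j)\big)\ge0 .
\end{equation}
Each term is nonnegative because $g$ is increasing.

\medskip\noindent\underline{Step 3. The negative part.}
Fix $\delta$. Sard's theorem for the $C^1$ map $P\mapsto(\phi(P),\phi(P-z))$ shows that $\Gamma_c$ and $\Gamma_{c'}+z$ are transversal for almost every $(c,c')$. They then meet in a finite set, which almost every $L_y$ avoids. By Lemma~\ref{lem:conn} and Corollary~\ref{cor:two}, $I_\delta\ge0$ almost everywhere outside the band $|c-c'|\le2K\delta^2$.

Inside the band, \eqref{eq:local} gives $I_\delta\ge0$ almost everywhere, provided that $(y,c)\in\mathcal K$ and $\delta$ is small. On the rest of the band we use the bound $|I_\delta|\le\mathfrak n(y,c)+\mathfrak n(y-z_2,c')$. Since translations are continuous in $L^1$,
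\[
\limsup_{\delta\to0}\delta^{-2}\iiint(I_\delta)_-\le8K\iint_{\cG\setminus\mathcal K}\mathfrak n .
\]
The compact set $\mathcal K\subset\cG$ is arbitrary, so the left side is zero.

\medskip\noindent\underline{Step 4. The positive part.}
Fix $(y,c)\in\cG$ and put $c'=c+\delta\kappa$. Differentiating the relation $\phi(x_i'-z_1,y-z_2)=c'$ at $\delta=0$ gives
\[
x_i'-x_i=\delta d_i+o(\delta),\qquad d_i:=\frac{\kappa+\partial_e\phi(P_i)}{\partial_x\phi(P_i)} .
\]
For all but finitely many $\kappa$, no $d_i$ vanishes. For such $\kappa$, \eqref{eq:local} shows that $\delta^{-1}I_\delta(y,c,c+\delta\kappa)$ converges to
\[
D_e(y,c,\kappa):=\frac12\sum_{\text{pairs }(i,j)}g'(x_i-x_j)\,(\sgn d_i-\sgn d_j)(d_i-d_j).
\]
Every term of this sum is nonnegative. By \eqref{eq:limit}, Step 3 and Fatou's lemma,
\[
-\int_M\zeta\,\partial_e^2\phi\ \ge\ \iint_\cG\int_\R D_e\dd\kappa\dd y\dd c .
\]
We add these inequalities for $e=e_1$ and $e=e_2$. By \eqref{eq:stat}, $D_e=0$ almost everywhere for both choices of $e$.

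For a pair $(i,j)$ we have $\epsilon_i=\epsilon_j$, so $\partial_x\phi(P_i)$ and $\partial_x\phi(P_j)$ have the same sign. If $-\kappa$ lies strictly between $\partial_e\phi(P_i)$ and $\partial_e\phi(P_j)$, then $d_id_j<0$, and hence $D_e>0$. Therefore $\partial_e\phi(P_i)=\partial_e\phi(P_j)$ for almost every $(y,c)\in\cG$. By continuity this holds for every $(y,c)\in\cG$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}
The functions $f$ and $\beta$ are only continuous, so we apply unique continuation in streamline coordinates. We use the following classical result \cite[Section 17.2]{Ho}. Let $(a^{kl})$ be a Lipschitz, real symmetric, uniformly positive definite matrix on a connected open set. If $w\in C^2$ satisfies $|a^{kl}\partial_{kl}w|\le C(|\nabla w|+|w|)$ and vanishes on a nonempty open subset, then $w\equiv0$.

\begin{lemma}\label{lem:uc}
Let $c_0\in\cR$ and $\tau\in\R$. If $\tilde\phi:=\phi(\cdot-\tau e_1)$ coincides with $\phi$ near one point of $\Gamma_{c_0}$, then it does so near every point of $\Gamma_{c_0}$.
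\end{lemma}

\begin{proof}
The points near which $\tilde\phi=\phi$ form an open subset of $\Gamma_{c_0}$. Let $P$ belong to its closure. Then $\tilde\phi(P)=c_0$ and $\nabla\tilde\phi(P)=\nabla\phi(P)\ne0$. Near $P$, both functions are $C^2$ solutions of the first equation in \eqref{eq:long}.

Choose Cartesian coordinates $(\xi,\eta)$ centred at $P$, with the $\eta$-axis along $\nabla\phi(P)$. Write the level sets $\{\phi=c\}$ and $\{\tilde\phi=c\}$ as graphs $\eta=H(\xi,c)$ and $\eta=\widetilde H(\xi,c)$, for $(\xi,c)$ in a small rectangle around $(0,c_0)$. Both $H$ and $\widetilde H$ are $C^2$ solutions of
\[
H_c^2H_{\xi\xi}-2H_\xi H_cH_{\xi c}+(1+H_\xi^2)H_{cc}+H_c^3\big(f(c)+\beta(c)\,y(\xi,H)\big)=0,
\]
where the height $y(\xi,\eta)$ is an affine function and $H_c>0$. The leading coefficients are $C^1$ and positive definite. Subtracting the two equations, we see that $w=H-\widetilde H$ satisfies a differential inequality of the type above. It vanishes on an open subset of the rectangle, and hence identically. So $\tilde\phi=\phi$ near $P$. Since $\Gamma_{c_0}$ is connected, the lemma follows.
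\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that the sequence $(x_n)$ is not increasing for some $(y_0,c_0)\in\cG$. By periodicity, there are indices $i<j$ that maximize $\tau:=x_i-x_j$, and $\tau>0$. By maximality, $x_n\le x_i$ for $n<j$, and $x_n\ge x_j$ for $n>i$. Let $h$ be the last index before $i$ with $x_h<x_j$, and let $k$ be the first index after $j$ with $x_k>x_i$. These indices show that $(i,j)$ is a pair.

It remains a pair for $(y,c)$ near $(y_0,c_0)$. We have $\partial_cX_n=1/\partial_x\phi(P_n)$ and $\partial_yX_n=-\partial_y\phi(P_n)/\partial_x\phi(P_n)$. So Proposition~\ref{prop:grad} shows that $X_i-X_j\equiv\tau$ near $(y_0,c_0)$. In other words, $\phi(\cdot-\tau e_1)=\phi$ near $P_i$. By Lemma~\ref{lem:uc}, the same holds near every point of $\Gamma_{c_0}$.

It follows that $t\mapsto\gamma(t)-\tau e_1$ is also an orbit of $\bv$. Write $P_i=\gamma(t_i)$ and $P_j=\gamma(t_j)$, where $t_i<t_j$. Since $P_j=P_i-\tau e_1$, uniqueness of orbits gives
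\[
\gamma(t+t_j-t_i)=\gamma(t)-\tau e_1\qquad\text{for all }t\in\R .
\]
This is impossible, because $x(t)\to+\infty$ as $t\to+\infty$.
\end{proof}

\section{Bifurcation near the threshold}\label{sec:sharp}

It remains to prove the optimality statement in Theorem~\ref{thm:main}. We bifurcate from a shear flow that is very slow at the walls.

We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let $\mathcal F(\lambda,w)$ be a $C^2$ map between Banach spaces, defined near $(\lambda_0,0)$, with $\lambda\in\R$ and $\mathcal F(\lambda,0)=0$. Suppose that $\partial_w\mathcal F(\lambda_0,0)$ is Fredholm of index zero, that its kernel is spanned by $w_0\neq0$, and that its range does not contain $\partial_\lambda\partial_w\mathcal F(\lambda_0,0)w_0$. Then $\mathcal F$ has zeros $(\lambda_s,w_s)$ with $\lambda_s\to\lambda_0$ and $w_s=sw_0+o(s)$ as $s\to0$.

\begin{proof}[Proof of the optimality statement in Theorem~\ref{thm:main}]
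Fix $0<a<\pi/2$, and set
\[
\phi_0(y):=\frac{\sin(ay)}a,\qquad Y(c):=\frac{\arcsin(ac)}a,\qquad W(c):=\sqrt{1-a^2c^2}.
\]
The functions $Y$ and $W$ are smooth near the range of $\phi_0$. They satisfy $Y(\phi_0)=y$, $W(\phi_0)=\cos(ay)$ and $WY'=1$. Consider the equation
\begin{equation}\label{eq:bif}
\Delta\phi+a^2\phi+\lambda W(\phi)\big(Y(\phi)-y\big)=0 .
\end{equation}
It has the form \eqref{eq:long} with $\beta=\lambda W$, and $\phi_0$ solves it for every $\lambda$.

Let $\mathcal F(\lambda,w)$ be the left side of \eqref{eq:bif} at $\phi=\phi_0+w$. Here $w\in C^{2,1/2}(\overline M)$ is small, even in $x$, and zero on $\partial M$. The map $\mathcal F$ is smooth, with values in the even functions of $C^{0,1/2}(\overline M)$, and
\[
\partial_w\mathcal F(\lambda,0)=\Delta+a^2+\lambda .
\]
This operator is Fredholm of index zero. At $\lambda_0:=\Lambda-a^2>1$, its kernel is spanned by $w_0=\cos x\cos(\pi y/2)$. Its range is $L^2$-orthogonal to $w_0$, whereas $\partial_\lambda\partial_w\mathcal F(\lambda_0,0)w_0=w_0$. We thus obtain solutions $\phi_s=\phi_0+sw_0+o(s)$ of \eqref{eq:bif}, with $\lambda=\lambda_s\to\lambda_0$. They are smooth by Schauder theory, and they depend on $x$ for small $s\ne0$.

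By Section~\ref{sec:reform}, $\bu_s=(\partial_y\phi_s,-\partial_x\phi_s)$ and $\rho_s=-\lambda_s\int_0^{\phi_s}W$ form a steady state. For small $s$ we have $\partial_y\phi_s>0$ and $\partial_y\rho_s<0$ in $\overline M$, so all streamlines are graphs over $\T$. On the streamline $\{\phi_s=c\}$, as $s\to0$,
\[
N^2=\lambda_sW(c)|\nabla\phi_s|\to\lambda_0W(c)^2,\qquad
T=\int_0^{2\pi}\frac{\mathrm dx}{\partial_y\phi_s}\to\frac{2\pi}{W(c)} .
\]
Both limits are uniform in the channel. Hence $N^2T^2$ converges uniformly to $4\pi^2(1+\pi^2/4-a^2)$. It suffices to choose $a$ close to $\pi/2$, and then $s\ne0$ small.
\end{proof}

\end{document}
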